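\documentclass{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm,enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Av}{\mathrm{Av}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Sharp error terms for pattern-avoiding integer partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bloom and McNew found the leading term for the number of partitions of $n$ that avoid a pattern $\mu$, with relative error $O(1/\log n)$ when $\mu$ is not a staircase. For all such patterns we give an expansion of Hardy--Ramanujan type and determine the true size of its error. Unless the error is eventually zero, its root mean square has order exactly $n^{w/2-3/4}\log^{s-1}n$, where $w$ and $s$ are read off from $\mu$. Outside two explicit families of patterns, the same upper bound holds for every large $n$. No other choice of coefficients in the expansion does better. For all but an exponentially small proportion of patterns, a polynomial in $n$ and $\log n$ with periodic coefficients already attains this accuracy.
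\end{abstract}

\section{Introduction}

Following Bloom and Saracino \cite{BS1}, a partition \emph{contains} the pattern $\mu$ when some choice of rows and columns of its Ferrers board cuts out the Ferrers board of $\mu$. Otherwise it \emph{avoids} $\mu$. For instance, a partition avoids $(4,3)$ exactly when at most one of its part sizes exceeds $2$. Write $\Av_n(\mu)$ for the set of partitions of $n$ avoiding $\mu$, and put $F_\mu(q)=\sum_{n\ge0}|\Av_n(\mu)|q^n$.

Every pattern has the same counts as a \emph{strict} one, meaning one with distinct positive parts \cite{BS1,FS}. So we always take $\mu$ strict, with $\mu_1=k+1$. A \emph{run} of $\mu$ is a maximal string of positive parts that are consecutive integers, and a run is \emph{long} if it has at least two parts. The pattern is \emph{super-strict} if it has no long run, and a \emph{staircase} if it equals $(k+1,k,\dots,1)$. Let the first run have length $\ell+1$. Bloom and McNew \cite[Section 4]{BM} proved that if $\mu$ is not a staircase, then
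\begin{equation}\label{eq:BM}
|\Av_n(\mu)|=\frac{n^{k-1}\log^\ell n}{\ell!\,(k-1)!\prod_{i=\ell+2}^{k+1}(k+2-\mu_i-i)}\left(1+O\Big(\frac1{\log n}\Big)\right).
\end{equation}
For $\ell=0$ they obtained the smaller error $O(n^{k-2+\epsilon})$. Our aim is to continue \eqref{eq:BM} through its lower order terms and to find the size of what is left.

Let $e(x)=e^{2\pi ix}$ and let $\alpha$ be rational. We shall see that there is a unique polynomial $W_\alpha(x)$ in $x$ and $\log x$ such that
\begin{equation}\label{eq:wave}
F_\mu\big(e(\alpha)e^{-z}\big)=\int_0^\infty W_\alpha(x)e^{-xz}\,dx+O\big(|\log z|^B\big)\qquad(z\to0^+).
\end{equation}
Here and below $B$ is a constant that may change from line to line. Both $B$ and all implied constants may depend on $\mu$. We call $W_\alpha$ the \emph{wave} at $\alpha$. It can be computed in finitely many steps from Theorem~\ref{thm:GF} and Lemma~\ref{lem:transform}. The object of study is
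\begin{equation}\label{eq:E}
E_\mu(n;Q)=|\Av_n(\mu)|-\sum_{c\le Q}\ \sum_{\substack{0\le h<c\\(h,c)=1}}e(-nh/c)\,W_{h/c}(n).
\end{equation}
If $\mu$ is super-strict then $F_\mu$ is rational \cite{BM}, and $E_\mu(n;k)=0$ for large $n$. For the other patterns the answer depends on three statistics.

\begin{definition}
The number $\mu_i+i-2$ is the same for all parts $\mu_i$ of a run, and we call it the \emph{level} of the run. Levels strictly decrease from each run to the next, starting at $k$. Let $w$ be the level of the first long run, let $s+1$ be its length, and let $r+1$ be the greatest length of any run. We call $\mu$ \emph{exceptional} if it is $(k+1,k,\dots,2)$ with $k\ge2$, or $(k+1,m,m-1,\dots,1)$ with $2\le m\le k-1$.
\end{definition}

For example, $(10,8,7,4,3,2)$ has $k=9$, $w=8$, $s=1$ and $r=2$. Only $k-1$ of the $2^k$ strict patterns with largest part $k+1$ are exceptional.

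\begin{theorem}\label{thm:main}
Let $\mu$ be strict, but neither super-strict nor a staircase, and let $N$ be large.
\begin{enumerate}[label=\roman*)]
\item We have
\[
\Big(\frac1N\sum_{N\le n\le2N}|E_\mu(n;\sqrt N)|^2\Big)^{1/2}\asymp N^{w/2-3/4}\log^{s-1}N.
\]
\item If $\mu$ is not exceptional, then for every $n\in[N,2N]$,
\[
E_\mu(n;\sqrt N)\ll n^{w/2-3/4}\log^{s-1}n.
\]
If $\mu$ is exceptional, then $E_\mu(n;\sqrt N)\ll n^{w/2-1/2}\log^Bn$ in the same range.
\item The lower bound in i) remains true if the waves are replaced by arbitrary polynomials in $n$ and $\log n$ of bounded degree, with coefficients of size $N^{O(1)}$.
\end{enumerate}
\end{theorem}

Since $w\le k$, this error is smaller than the square root of the main term by a factor of at least $n^{1/4-\epsilon}$. The next theorem finds the best exponent attainable with finitely many waves. By a \emph{log-quasipolynomial} we mean a polynomial in $n$ and $\log n$ whose coefficients are periodic in $n$. The sum in \eqref{eq:E} with $Q=k$ is one.

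\begin{theorem}\label{thm:finite}
Let $\mu$ be as in Theorem~\ref{thm:main}. Then
\[
E_\mu(n;k)\ll\begin{cases}n^{w/2-3/4}\log^{s-1}n& w>2r,\\ n^{r-1}\log^Bn& w<2r.\end{cases}
\]
If $w=2r$, then $E_\mu(n;k)\ll n^{w/2-3/4}\log^Bn$ in root mean square on dyadic intervals. In all three cases, no log-quasipolynomial approximates $|\Av_n(\mu)|$ with error $o(n^{w/2-3/4}\log^{s-1}n)$ or with error $O(n^{r-1})$, even in root mean square.
\end{theorem}

The case $w>2r$ is the typical one. Indeed, if $w\le2r$, then either some run is longer than $k/4$ or no long run has a part above $k/2+1$. Each of these holds for an exponentially small proportion of the $2^k$ patterns. We also find all the terms of order $n^{k-1}$ in closed form.

\begin{corollary}\label{cor:top}
If $\mu$ is strict, is not a staircase, and has $k\ge3$, then
\[
|\Av_n(\mu)|=[v^\ell]\ \frac{n^{k-1+v}}{\Gamma(k+v)\Gamma(1+v)\prod_{i=\ell+2}^{k+1}(v+k+2-\mu_i-i)}+O(n^{k-2}\log^Bn).
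\]
\end{corollary}

We do not prove a sharp pointwise bound for exceptional patterns in Theorem~\ref{thm:main}, or for $w=2r$ in Theorem~\ref{thm:finite}. The pattern $(3,2)$ belongs to both cases. Since $|\Av_n((3,2))|=1-n+\sum_{m\le n}\sigma_0(m)$, where $\sigma_j(m)=\sum_{d\mid m}d^j$, finding its pointwise exponent in Theorem~\ref{thm:finite} is precisely the Dirichlet divisor problem. Hardy \cite{Hardy} showed that the error in that problem is not $O(n^{1/4})$, so the first bound in Theorem~\ref{thm:finite} does not extend to all patterns with $w=2r$.

Section~\ref{sec:background} describes earlier work and the tools we quote. Section~\ref{sec:GF} gives an exact formula for $F_\mu$, and Section~\ref{sec:asymp} proves the results above. A table of small cases closes the paper.

\section{Background}\label{sec:background}

Foata and Sch\"utzenberger \cite{FS} showed that the multiset $\{\mu_i+i\}$ classifies Ferrers boards up to rook equivalence. Bloom and Saracino \cite{BS1,BS2} showed that rook equivalence is the same as having equal avoidance counts. Bloom and McNew noticed these numbers in the constant of \eqref{eq:BM} and left their role unexplained. In Section~\ref{sec:GF} they appear, up to a shift, as the exponents of the nodes in an interpolation formula for $F_\mu$.

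Staircases lead to MacMahon's partitions with a given number of part sizes \cite{Mac}. Andrews \cite{Andrews} related these to the additive divisor sums of Ingham \cite{Ingham} and Estermann \cite{Est2,Est3}. We do not pursue staircases for their own sake, although MacMahon's series are our building blocks. For a homogeneous linear equation, Bettin \cite{Bettin} has found lower order terms in divisor sums that involve the Estermann function, as our waves do.

Waves of rational functions are due to Sylvester \cite{Syl}, and summing over denominators up to about $\sqrt n$ is due to Hardy and Ramanujan \cite{HR}. Lemma~\ref{lem:transform} is a form of Estermann's functional equation \cite{Est2}. Its case $c=1$ is the period relation of Lewis and Zagier \cite{LZ} and of Bettin and Conrey \cite{BC}. We follow the argument of the latter paper, which also uses this relation to derive Voronoi's summation formula \cite{Vor}. When $r=1$, the exponent $w/2-3/4$ is the classical one for Riesz means of the divisor function. For larger $r$ the dual series in Voronoi's formula need not converge absolutely. Our main step is to subtract waves on both sides of that formula, so that the dual coefficients are themselves error terms.

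We use the following standard estimates; see \cite[Chapters 7 and 8]{IK} and \cite[Chapters 4 and 5]{Titch}. In them $\varphi$ is smooth and real, and $a$ is smooth and supported on an interval of length $\eta$.
\begin{enumerate}[label=(T\arabic*)]
\item Suppose $a^{(\nu)}\ll_\nu U\eta^{-\nu}$ for $\nu\ge0$, $|\varphi'|\gg V$, and $\varphi^{(\nu+1)}\ll_\nu V\eta^{-\nu}$ for $\nu\ge1$. Then integration by parts gives $\int a\,e(\varphi)\ll_A U\eta(\eta V)^{-A}$ for every $A\ge0$.
\item If $a$ has total variation $O(U)$ and $|\varphi''|\gg V$, then $\int a\,e(\varphi)\ll UV^{-1/2}$.
\item (Van der Corput.) If $|\varphi''|\asymp V$ on an interval of length $X$, then the sum of $e(\varphi(x))$ over the integers in that interval is $O(XV^{1/2}+V^{-1/2}+1)$.
\item (Large sieve.) If the points $\alpha$ are $1/N$-spaced modulo $1$, then $\sum_{N\le n\le2N}|\sum_\alpha b_\alpha e(-n\alpha)|^2\ll N\sum_\alpha|b_\alpha|^2$.
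\end{enumerate}

\section{Generating functions of strict partitions}\label{sec:GF}

Let $\mu$ have $t$ positive parts and put $\lambda_i=\mu_i+i-t-1$, so that $\lambda_1\ge\dots\ge\lambda_t\ge0$. The runs of $\mu$ correspond to the distinct values $a$ among the $\lambda_i$. The run with value $a$ has level $a+t-1$, and we write $m_a$ for its length. If $a$ is the value of the first long run, then $w-r=a+(t-r-1)$, a sum of two nonnegative integers. Hence
\begin{equation}\label{eq:wr}
w-r=0\text{ for staircases},\qquad w-r=1\text{ for exceptional }\mu,\qquad w-r\ge2\text{ otherwise}.
\end{equation}

With $(x;q)_\infty=\prod_{i\ge0}(1-xq^i)$, put $P(X)=(Xq;q)_\infty/(q;q)_\infty$. Then
\[
P(1-y)=\prod_{i\ge1}\Big(1+\frac{yq^i}{1-q^i}\Big)=\sum_{j\ge0}A_j(q)y^j,
\]
where $A_j$ is MacMahon's series counting partitions with exactly $j$ part sizes.

\begin{theorem}\label{thm:GF}
For $0<q<1$, the number $F_\mu(q)$ is the value at $X=0$ of the polynomial of degree less than $t$ that interpolates $P(X)$ at the nodes $q^{\lambda_1},\dots,q^{\lambda_t}$, counted with multiplicity. Explicitly,
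\begin{equation}\label{eq:GF}
F_\mu(q)=\sum_a\,[y^{m_a-1}]\ \frac{\sum_{j\ge0}A_j(q)y^j}{(1-y)\prod_{d\in D_a}(1-q^d+yq^d)},
\end{equation}
where the multiset $D_a$ consists of $1,\dots,a$ together with $a-\lambda_i$ for each $i\le t$ with $\lambda_i\ne a$.
\end{theorem}

\begin{example}
For $\mu=(4,2,1)$ we have $\lambda=(1,0,0)$, and \eqref{eq:GF} reads
\[
F_\mu=\frac1{(1-q)^3}-\frac q{1-q}\Big(A_1+1+\frac1{1-q}\Big).
\]
Thus $|\Av_n(\mu)|=\binom{n+1}2-\sum_{m<n}\sigma_0(m)$ for $n\ge1$, a sequence beginning $1,2,3,5,7,11,14$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:GF}]
A board with rows $b_1\ge\dots\ge b_t$ has $b_i-b_{i+1}$ columns of height $i$, where $b_{t+1}=0$. So a partition contains $\mu$ if and only if it has parts $b_1>\dots>b_t$ with $b_i-b_{i+1}\ge\mu_i-\mu_{i+1}$ for all $i\le t$.

For $0\le x\le1$, let $S_x$ be the random set containing each $i\ge1$ independently with probability $xq^i$. Let $\pi_\lambda(x)$ be the probability that $S_x$ has no such elements $b_1,\dots,b_t$. If each partition of each $n$ is given probability $(q;q)_\infty q^n$, its set of part sizes is distributed as $S_1$. Hence $\pi_\lambda(1)=(q;q)_\infty F_\mu(q)$. Let $I_\lambda(x)$ be the value at $0$ of the interpolant of $X\mapsto(xXq;q)_\infty$ at our nodes. We show by induction on the size of $\mu$ that $\pi_\lambda=I_\lambda$. Both are $0$ when $t=0$.

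The set $\{i\ge1:i+1\in S_x\}$ is distributed as $S_{xq}$ and is independent of the event $1\in S_x$. If $\lambda_t\ge1$, then $\mu_t\ge2$ and $\pi_\lambda(x)=\pi_{(\lambda_1-1,\dots,\lambda_t-1)}(xq)$. Rescaling $X$ shows that $I_\lambda$ satisfies the same relation.

If $\lambda_t=0$, put $\lambda'=(\lambda_1,\dots,\lambda_{t-1})$. When $1\in S_x$ we may take $b_t=1$, and therefore
\[
\pi_\lambda(x)=xq\,\pi_{\lambda'}(xq)+(1-xq)\pi_\lambda(xq).
\]
The same recurrence holds for $I_\lambda$. Indeed,
\[
(xXq;q)_\infty=\big(xq(1-X)+(1-xq)\big)(xXq^2;q)_\infty,
\]
and the $\lambda$-interpolant of $(1-X)g(X)$ is $1-X$ times the $\lambda'$-interpolant of $g$. By induction, $\Delta=\pi_\lambda-I_\lambda$ satisfies $\Delta(x)=(1-xq)\Delta(xq)$. Both $\pi_\lambda$ and $I_\lambda$ tend to $1$ as $x\to0$, so iteration gives $\Delta=0$.

By the residue theorem, the value at $0$ of the interpolant of $P$ is
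\[
-\sum_a\operatorname*{Res}_{X=q^a}\frac{P(X)}{X\prod_{i\le t}(1-Xq^{-\lambda_i})}.
\]
Substituting $X=q^a(1-y)$ and using $P(q^aX)=P(X)/\prod_{d=1}^a(1-Xq^d)$ gives \eqref{eq:GF}.
\end{proof}

\begin{definition}
Put $G_m=\sum_{n\ge1}\sigma_{m-1}(n)q^n$ for $m\ge1$. A \emph{monomial of weight $j$} is a product $G_{m_1}G_{m_2}\cdots$ with $m_1+m_2+\dots=j$; the empty product has weight $0$. A \emph{term of type $(j,p)$} is a product $Rf$, where $f$ is a monomial of weight $j$ and $R$ is a rational function of $q$ whose finite poles are roots of unity of order at most $k$, each of multiplicity at most $p$.
\end{definition}

\begin{corollary}\label{cor:terms}
A run of level $\omega$ and length $m$ contributes to \eqref{eq:GF} a finite sum of terms of types $(j,\omega-j)$ with $0\le j\le m-1$. In this sum, the coefficient of $G_1^{m-1}$ has a pole at $q=1$ of multiplicity exactly $\omega-m+1$.
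\end{corollary}

\begin{proof}
The power sum
\begin{equation}\label{eq:power}
p_\nu=\sum_{i\ge1}\Big(\frac{q^i}{1-q^i}\Big)^\nu=\sum_{i,d\ge1}\binom{d-1}{\nu-1}q^{id}
\end{equation}
equals $G_\nu/(\nu-1)!$ plus a linear combination of $G_1,\dots,G_{\nu-1}$. Since $\sum_jA_jy^j=\exp\sum_\nu(-1)^{\nu-1}p_\nu y^\nu/\nu$, the series $A_j$ is a combination of monomials of weight at most $j$, in which $G_1^j$ has coefficient $1/j!$.

The multiset $D_a$ has $\omega-m+1$ elements, all with $0<|d|\le k$. On expanding the denominator in \eqref{eq:GF}, each power of $y$ raises the multiplicity of a pole by at most one. So the coefficient of $A_j$ has poles of multiplicity at most $(\omega-m+1)+(m-1-j)=\omega-j$. The coefficient of $A_{m-1}$ is $\prod_{d\in D_a}(1-q^d)^{-1}$.
\end{proof}

\section{Asymptotics of $|\Av_n(\mu)|$}\label{sec:asymp}

From now on we regard $q$-series as functions of $\tau$ in the upper half-plane, with $q=e(\tau)$. To a fraction $\alpha=h/c$ in lowest terms we attach the variables
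\[
z=-2\pi i(\tau-\alpha),\qquad u=c^2z,\qquad \tau^*=-\frac{\bar h}c-\frac1{c^2(\tau-\alpha)},
\]
where $h\bar h\equiv1\pmod c$. The map $\tau\mapsto\tau^*$ lies in $SL_2(\mathbb Z)$, and $e(\tau^*)=e(-\bar h/c)e^{-4\pi^2/u}$. We write $\Z$ for the set of rationals with denominator at most $k$, and $L=\log N$.

\subsection{Expansions at roots of unity}

\begin{lemma}\label{lem:transform}
For each $m\ge1$ and each choice of sign,
\[
G_m(\tau)=(cz)^{-m}\big((\pm2\pi i)^mG_m(\tau^*)+\psi^\pm_m(u)\big),
\]
where $\psi_m^\pm$ depends on $\alpha$ and is holomorphic for $-\pi/2<\pm\arg u<3\pi/2$. For each fixed $J\ge0$, uniformly in $\alpha$ and in $-\pi/4\le\pm\arg u\le3\pi/4$,
\[
\psi_m^\pm(u)=\psi_m^0(u)+\sum_{\nu=0}^Jb_{m,\nu}(\alpha)u^{m+\nu}+O(|u|^{m+J+1/2}),\qquad b_{m,\nu}(\alpha)\ll\log2c.
\]
Here $\psi_1^0=\gamma-\log u$, with $\gamma$ Euler's constant, and $\psi_m^0=(m-1)!\,\zeta(m)+\zeta(2-m)u^{m-1}$ for $m\ge2$.
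\end{lemma}

\begin{proof}
In terms of Hurwitz zeta functions,
\[
D(v;\alpha):=\sum_{n\ge1}\frac{\sigma_{m-1}(n)e(n\alpha)}{n^v}=c^{m-1-2v}\sum_{x,y=1}^ce(hxy/c)\,\zeta(v-m+1,x/c)\,\zeta(v,y/c).
\]
Start from $G_m=\frac1{2\pi i}\int_{(m+1)}\Gamma(v)D(v;\alpha)z^{-v}dv$ and move the line to $\Re v=-J-\frac12$. The poles at $v=m$ and $v=1$, which merge when $m=1$, give $(cz)^{-m}\psi_m^0(u)$. The pole at $v=-\nu$ gives the term with
\[
b_{m,\nu}(\alpha)=(-1)^\nu c^{-m-2\nu}D(-\nu;\alpha)/\nu!.
\]
At $v=-\nu$ the two Hurwitz factors are fixed polynomials in $x/c$ and $y/c$. By partial summation the sum over $y$ is $O(\min(c,\|hx/c\|^{-1}))$, where $\|\cdot\|$ is the distance to the nearest integer. This gives the bound for $b_{m,\nu}$.

Put $D_1=D(m-v;-\bar h/c)$ and $D_2=D(m-v;\bar h/c)$. Both are $O(1)$ on the new line. Applying Hurwitz's formula to both factors gives the functional equation
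\[
\Gamma(v)D(v;\alpha)=\Big(\frac c{2\pi}\Big)^{m-2v}\Gamma(m-v)\,\frac{\sin(\pi v-\frac{\pi m}2)D_1+\sin(\frac{\pi m}2)D_2}{\sin\pi v}.
\]
The last quotient equals $(\pm i)^mD_1+\sin(\frac{\pi m}2)(D_2-e^{\pm\pi iv}D_1)/\sin\pi v$. After the substitution $v\mapsto m-v$, the first summand integrates to $(\pm2\pi i)^m(cz)^{-m}G_m(\tau^*)$. The second contributes to $\psi^\pm_m$ the integral
\[
\frac{\sin(\pi m/2)}{2\pi i}\int_{(-J-1/2)}(2\pi)^{2v-m}\Gamma(m-v)\frac{D_2-e^{\pm\pi iv}D_1}{\sin\pi v}\,u^{m-v}\,dv.
\]
Let $y=\Im v$. By Stirling's formula the integrand is $O(|u|^{m+J+1/2}(1+|y|)^{m+J}e^{y\arg u})$, multiplied by $e^{-3\pi|y|/2}$ when $\pm y>0$ and by $e^{-\pi|y|/2}$ otherwise. This gives both the continuation and the error bound.
\end{proof}

For a term $F=Rf$ of type $(j,p)$, with $f=\prod_\nu G_{m_\nu}$, the lemma gives
\begin{equation}\label{eq:product}
F(\tau)=R\,(cz)^{-j}\prod_\nu\big(\psi^\pm_{m_\nu}(u)+(\pm2\pi i)^{m_\nu}G_{m_\nu}(\tau^*)\big)=\sum_g\phi_g(\tau)\,g(\tau^*),
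\end{equation}
where $g$ runs over the subproducts of $f$. As $z\to0$ with $|\arg z|\le\pi/4$, the summands with $g\ne1$ are exponentially small. Expanding $\phi_1$ we find $F=\Pi_\alpha+O_\alpha(|\log z|^B)$ for a unique linear combination $\Pi_\alpha$ of the functions $z^{-d}\log^lz$ with $d\ge1$ and $l\ge0$. Only $d\le j+p$ occurs. We call $\Pi_\alpha$ the \emph{principal part} of $F$ at $\alpha$.

Differentiating the identity $z^{-v}=\Gamma(v)^{-1}\int_0^\infty x^{v-1}e^{-xz}dx$ in $v$ shows that $\Pi_\alpha$ is the Laplace transform of a polynomial $W_\alpha$ in $x$ and $\log x$. This justifies \eqref{eq:wave}. We define $E_F(n;Q)$ as in \eqref{eq:E}, and note that it is linear in $F$. Taking $E_F(0;Q)$ to be the constant term of $F$, its generating function is
\[
T_F(\tau)=\sum_{n\ge0}E_F(n;Q)q^n=F-\sum_{\alpha\in[0,1),\ c\le Q}\widetilde\Pi_\alpha,\qquad\text{where}\quad\widetilde\Pi_\alpha=\sum_{n\ge1}W_\alpha(n)e^{-nz}.
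\]
If $j=0$ and $Q\ge k$, then $T_F$ is a rational function of $q$ without finite poles and does not depend on $Q$. So $E_F(n;Q)=0$ for large $n$, and we may assume $j\ge1$ in all estimates for $E_F$.

Lipschitz's formula states that $\sum_{n\ge1}n^{v-1}e^{-nz}=\Gamma(v)\sum_{\nu\in\mathbb Z}(z+2\pi i\nu)^{-v}$ for $\Re v>1$ and $\Re z>0$. Differentiating it in $v$ shows that, as functions of $\tau$,
\begin{equation}\label{eq:lipschitz}
\widetilde\Pi_\alpha'=\sum_{\nu\in\mathbb Z}\Pi_{\alpha+\nu}'.
\end{equation}
Let $\|\Pi_\alpha\|$ be the largest modulus of a coefficient of $\Pi_\alpha$. Integrating \eqref{eq:lipschitz} from $z=1$ gives
\begin{equation}\label{eq:periodize}
\widetilde\Pi_\alpha-\Pi_\alpha\ll\|\Pi_\alpha\|\qquad(0<\Re z\le1,\ |\Im z|\le\pi).
\end{equation}

\subsection{A first bound}

We begin with what the classical circle method gives. Its first part will later be applied to the dual side of \eqref{eq:product}.

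\begin{lemma}\label{lem:farey}
Let $F=Rf$ have type $(j,p)$ with $j\ge1$. Let $N$ be large, $Q\asymp\sqrt N$ and $\tau=\theta+i/(2\pi N)$, and put $\delta(\theta)=\max(\dist(\theta,\Z),1/Q)$.
\begin{enumerate}[label=\roman*)]
\item If $R=1$, then $T_F(\tau)\ll Q^jL^B$.
\item If $p\ge1$, then $T_F(\tau)\ll Q^{j+p-1}L^B/\delta(\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $p=0$ in case i), and put $\rho_\alpha=\delta(\alpha)^{-p}$. We claim that for every $\alpha$ with $c\le Q$,
\begin{align}
F-\Pi_\alpha&\ll\rho_\alpha Q^jL^B&&\text{if }|\theta-\alpha|\le1/(cQ),\label{eq:arc}\\
|\Pi_\alpha|+\|\Pi_\alpha\|&\ll\frac{\rho_\alpha Q^{j-1}L^B}{c|\theta-\alpha|}&&\text{if }1/(2cQ)\le|\theta-\alpha|\le1/2.\label{eq:tail}
\end{align}

Suppose first that $\alpha\notin\Z$ or $R=1$. A fraction outside $\Z$ is at distance at least $1/(kc)$ from $\Z$. So $R$ is holomorphic and $O(\rho_\alpha)$ on the disc of radius $1/(2kc)$ about $\alpha$, and each of its Taylor coefficients in $u$ is $O(\rho_\alpha)$. Since $(cz)^{-j}=c^ju^{-j}$, Lemma~\ref{lem:transform} gives
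\begin{equation}\label{eq:shape}
\Pi_\alpha=c^j\sum_{d=1}^j\sum_{l=0}^j\beta_{d,l}\,u^{-d}\log^lu,\qquad\beta_{d,l}\ll\rho_\alpha\log^j2c.
\end{equation}
In the range of \eqref{eq:tail} we have $|u|\ge c/Q$, so $c^j|u|^{-d}\le Q^{j-1}/(c|z|)$. Also $c^{j-2d}\le Q^{j-1}/c$. These two bounds prove \eqref{eq:tail}.

In the range of \eqref{eq:arc} we have $|z|\ll1/(cQ)$ and $|u|\ll1$. Choose the sign so that $\pm\arg z\ge0$. Then $\phi_1-\Pi_\alpha\ll\rho_\alpha c^jL^B$. Moreover $Y:=\Re(1/u)=1/(Nc^2|z|^2)\gg1$, so each summand of \eqref{eq:product} with $g\ne1$ is
\[
\ll\rho_\alpha L^B(NY)^{j/2}e^{-4\pi^2Y}\ll\rho_\alpha Q^jL^B.
\]
This proves \eqref{eq:arc}.

If $\alpha\in\Z$, then $c\le k$ and $z^pR$ is holomorphic near $z=0$. The same argument applies with $j+p$ in place of $j$ and $1$ in place of $\rho_\alpha$. As $\rho_\alpha=Q^p$, the claim follows in this case too.

Given $\theta$, the Farey dissection of order $Q$ provides a fraction $\alpha_1$ to which \eqref{eq:arc} applies, and such that $|\theta-\alpha|\ge1/(2cQ)$ for every other $\alpha$ with $c\le Q$. Using \eqref{eq:periodize},
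\[
T_F(\tau)\ll\rho_{\alpha_1}Q^jL^B+Q^{j-1}L^B\sum_{\substack{\alpha\ne\alpha_1,\ c\le Q\\|\theta-\alpha|\le1/2}}\frac{\rho_\alpha}{c|\theta-\alpha|}.
\]
The fractions with $C\le c<2C$ are $1/(4C^2)$-spaced, so they contribute $O(Q+CL)$ to $\sum1/(c|\theta-\alpha|)$. This sum is therefore $O(QL)$, which proves i).

For ii), note that $\rho_\alpha\le Q^{p-1}/\delta(\alpha)$, that $\delta(\theta)\le2\delta(\alpha_1)$, and that
\[
\frac{\delta(\theta)}{\delta(\alpha)|\theta-\alpha|}\le\frac1{|\theta-\alpha|}+\frac1{\delta(\alpha)}.
\]
It remains to see that $\sum1/(c\,\delta(\alpha))\ll QL$. The points of $\Z$ contribute $O(Q)$, and the other fractions with a given denominator contribute $O(L)$.
\end{proof}

Let $p\ge1$ and $N\le n\le2N$. Integrating ii) over $\theta$ gives
\begin{equation}\label{eq:first}
E_F(n;\sqrt N)\ll N^{(j+p-1)/2}L^B.
\end{equation}
By \eqref{eq:shape}, if $k<c\le\sqrt N$ then $W_\alpha(n)$ is a polynomial in $n/N$ and $\log(n/N)$ with coefficients
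\begin{equation}\label{eq:wavesize}
\ll\delta(\alpha)^{-p}c^{-j}N^{j-1}L^B.
\end{equation}
Since $\sum_h\delta(h/c)^{-p}\ll c^pL$, discarding these waves leaves
\begin{equation}\label{eq:firstfinite}
E_F(n;k)\ll\big(N^{j-1}+N^{(j+p-1)/2}\big)L^B.
\end{equation}

\subsection{The sharp bound}

We now gain a further factor $N^{1/4}$ and find the correct power of the logarithm.

\begin{theorem}\label{thm:sharp}
Let $F$ have type $(j,p)$ with $j\ge1$, and put $\E=N^{(j+p)/2-3/4}L^{j-1}$.
\begin{enumerate}[label=\roman*)]
\item If $p\ge1$, then $\sum_{N\le n\le2N}|E_F(n;\sqrt N)|^2\ll N\E^2$.
\item If $p\ge2$, then $E_F(n;\sqrt N)\ll\E$ for $N\le n\le2N$.
\item If $p>j$, then $E_F(n;k)\ll\E$ for $N\le n\le2N$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Q=\sqrt N$ in i) and ii), and $Q=k$ in iii). With $\tau=\theta+i/(2\pi N)$ we have
\[
E_F(n;Q)=\int_0^1T_F(\tau)e(-n\tau)\,d\theta,\qquad|e(-n\tau)|=e^{n/N}\ll1.
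\]
Call a quantity \emph{negligible} if it is $O_A(N^{-A})$ for every $A$.

\medskip\noindent\textbf{Step 1: Localization.}
Where $\dist(\theta,\Z)\ll N^{-4/5}$ we have $T_F\ll N^{(j+p)/2}L^B$. For $Q=\sqrt N$ this is Lemma~\ref{lem:farey}. For $Q=k$ it follows from \eqref{eq:periodize} and \eqref{eq:arc}, the latter applied with $\sqrt N$ in place of $Q$. So this region contributes $O(\E)$.

Cover the rest of the circle by a smooth partition of unity, dyadic in the distance $\Theta$ from $\Z$, where $N^{-4/5}\ll\Theta\ll1$. Put
\[
H=\Theta\sqrt N,\qquad K=K_0\max(1,H^{2/3}),\qquad\eta=\Theta/K,
\]
with $K_0$ a large constant. Then $N\eta\ge N\Theta/K^2\gg N^{1/5}$. Subdivide further, so that each $\Theta$ has $O(K)$ weights $\chi$. Each satisfies $\chi^{(\nu)}\ll_\nu\eta^{-\nu}$ and is supported in an interval $|\theta-\theta_1|\le\eta/2$ with $\Theta/4\le\dist(\theta_1,\Z)\le4\Theta$. Fix one such weight and write
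\[
\I[U]=\int\chi(\theta)U(\tau)e(-n\tau)\,d\theta.
\]
Call $U$ \emph{tame} if it continues holomorphically to $|\tau-\theta_1|\le\eta$ and is $N^{O(1)}$ there. By Cauchy's estimates and (T1), $\I[U]$ is then negligible.

\medskip\noindent\textbf{Step 2: Subtracting waves on both sides.}
Let $\alpha_0=h_0/c_0$ be a point of $\Z$ nearest to $\theta_1$. For the rest of the proof, the star denotes the map attached to $\alpha_0$. Use \eqref{eq:product} at $\alpha_0$, with the sign opposite to that of $\theta_1-\alpha_0$. The $\phi_g$ are holomorphic on the disc $|\tau-\theta_1|\le\Theta/100$. The function $\phi_1$ is tame. Every other $\phi_g$ involves at most $j-1$ factors $\psi_m^\pm$, so on this disc
\[
\phi_g\ll\Phi:=\Theta^{-j-p}L^{j-1}\qquad(g\ne1).
\]
Fix a small $\epsilon>0$ and put $\Omega=\Phi H^{j+\epsilon}$.

Let $\A$ be the set of rationals $\alpha$ with $|\alpha-\theta_1|\le2\eta$. If $\alpha\in\A$ has denominator $c$, then $\alpha^*$ has denominator
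\[
b=c\,c_0|\alpha-\alpha_0|\asymp c\,\Theta.
\]
In i) and ii) put $Q'=Qc_0(|\theta_1-\alpha_0|-2\eta)\asymp H$, and in iii) put $Q'=0$. Then $b\le Q'$ implies $c\le Q$. So the members of $\A$ with $c\le Q$ split into
\[
\A_1=\{\alpha\in\A:b\le Q'\}\qquad\text{and}\qquad\A_2=\{\alpha\in\A:b>Q',\ c\le Q\}.
\]
Both sets are empty in iii). In i) and ii) their members have $1\le b\ll H$, so they are empty unless $H\gg1$.

Let $\Pi^g_\xi$ be the principal part of $g$ at $\xi$, let $T_g$ be formed with the cutoff $Q'$, and put
\[
\Sigma_\alpha(\tau)=\sum_{g\ne1}\phi_g(\tau)\,\Pi^g_{\alpha^*}(\tau^*).
\]
In \eqref{eq:product}, write each $g\ne1$ as $T_g$ plus the series $\widetilde\Pi^g_\xi$ of its waves. Expand the derivatives of these series, and of the series $\widetilde\Pi_\alpha$ in $T_F$, by \eqref{eq:lipschitz}. The disc $|\tau-\theta_1|\le\eta$ and its image under the star are both centered on the real axis. They lie at distance $\gg1/N$ from the rationals outside $\A$ and outside $\A^*$, respectively. All coefficients are $N^{O(1)}$, so these outside rationals contribute tame functions. Hence, up to a tame function,
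\begin{equation}\label{eq:three}
T_F(\tau)=\sum_{g\ne1}\phi_g(\tau)T_g(\tau^*)+\sum_{\alpha\in\A_1}(\Sigma_\alpha-\Pi_\alpha)-\sum_{\alpha\in\A_2}\Pi_\alpha=:U_1+U_2-U_3.
\end{equation}
We will show that $\I[U_1]$ is negligible unless $H\gg1$. For $H\gg1$ and $Q=\sqrt N$ we will prove that each $U_\nu$ satisfies
\begin{equation}\label{eq:goal}
\sum_{N\le n\le2N}|\I[U_\nu]|^2\ll\eta\,\Omega^2\qquad\text{and}\qquad\I[U_\nu]\ll\Omega\,(\Theta/N)^{1/2}H^{2/3}.
\end{equation}

\medskip\noindent\textbf{Step 3: The dual sum $U_1$.}
We have $\I[U_1]=e^{n/N}\sum_{g\ne1}\sum_{m\ge1}E_g(m;Q')\int a\,e(\varphi)\,d\theta$, where
\[
a(\theta)=\chi(\theta)\phi_g(\tau)\exp\Big(\frac{-m}{Nc_0^2(\theta-\alpha_0)(\tau-\alpha_0)}\Big),\qquad\varphi(\theta)=m\theta^*-n\theta.
\]
Cauchy's estimates give $a^{(\nu)}\ll_\nu\Phi e^{-\kappa m/H^2}\eta^{-\nu}$ for a constant $\kappa>0$. Also
\[
\varphi'(\theta)=\frac{m-m_0(\theta)}{c_0^2(\theta-\alpha_0)^2},\qquad m_0(\theta)=nc_0^2(\theta-\alpha_0)^2\asymp H^2,
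\]
and $m_0$ varies by $O(H^2/K)$ on the support of $\chi$. Consider the window $|m-m_0(\theta_1)|\le CH^2/K$, where $C$ is a large constant independent of $K_0$.

Outside the window, (T1) applies with $V=(m+H^2)/(K\Theta^2)$, and $\eta V\ge N\Theta/K^2\gg N^{1/5}$. Since $E_g(m;Q')\ll(mN)^{O(1)}$, these $m$ contribute a negligible amount.

Inside the window $m\asymp H^2$, because $K_0$ is large. So the window contains no positive integer unless $H\gg1$, and then it contains $O(H^2/K)$ of them. For these $|\varphi''|\asymp N/\Theta$, and (T2) gives, up to a negligible error,
\begin{equation}\label{eq:window}
\I[U_1]\ll\Phi\,(\Theta/N)^{1/2}\sum_{g\ne1}\ \sum_{m\text{ in the window}}|E_g(m;Q')|.
\end{equation}

Now let $Q=\sqrt N$. By Lemma~\ref{lem:farey} i), $T_g\ll H^{j+\epsilon}$ at all points of imaginary part $\asymp H^{-2}$; for $H\asymp1$ this is trivial. Since $\Im\tau^*\asymp H^{-2}$, we get $U_1\ll\Omega$ on the support of $\chi$. Bessel's inequality then gives the first bound in \eqref{eq:goal}. By Parseval's identity we also have $\sum_{m\ll H^2}|E_g(m;Q')|^2\ll H^{2j+2\epsilon}$. By Cauchy--Schwarz, the inner sum in \eqref{eq:window} is $\ll(H^2/K)^{1/2}H^{j+\epsilon}\ll H^{2/3}H^{j+\epsilon}$. This is the second bound.

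\medskip\noindent\textbf{Step 4: The matched waves $U_2$.}
Let $\alpha\in\A_1\cup\A_2$, and let $z$ and $u$ be the variables attached to $\alpha$. The corresponding variable $u$ for the point $\tau^*$ at the fraction $\alpha^*$ is
\[
-2\pi i\,b^2(\tau^*-\alpha^*)=u\cdot\frac{\alpha-\alpha_0}{\tau-\alpha_0}.
\]
Insert this into \eqref{eq:shape} for each $g$, and use $b\ll H$. We obtain
\begin{equation}\label{eq:Sigma}
\Sigma_\alpha=\sum_{d=1}^j\sum_{l=0}^ja_{d,l}(z)\,u^{-d}\log^lu,
\end{equation}
where the $a_{d,l}$ are holomorphic and $O(\Omega)$ for $|\tau-\alpha|\le\Theta/200$. In the variable $u$ this disc has radius $\asymp c^2\Theta\gg1$.

By \eqref{eq:product}, $F-\Sigma_\alpha$ grows at most like a power of $|\log z|$ as $z\to0^+$. By uniqueness, $\Pi_\alpha$ is obtained from \eqref{eq:Sigma} by expanding the $a_{d,l}$ in Taylor series and keeping the negative powers of $u$. Cauchy's estimates and the maximum principle now give
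\begin{align}
\Pi_\alpha&=\sum_{d,l}\beta'_{d,l}\,u^{-d}\log^lu,&\beta'_{d,l}&\ll\Omega,\label{eq:Pi}\\
\Sigma_\alpha-\Pi_\alpha&=\sum_l\tilde a_l(z)\log^lu,&\tilde a_l&\ll\Omega/(c^2\Theta),\notag
\end{align}
with $\tilde a_l$ holomorphic on the same disc. Since $\int d\theta/|z|\ll L$ over the support of $\chi$, one integration by parts gives $\I[\Sigma_\alpha-\Pi_\alpha]\ll\Omega L^B/(Nc^2\Theta)$. The set $\A$ has $O(c\Theta)$ members with denominator $c$. Summing over $c\le Q$ yields $\I[U_2]\ll\Omega L^B/N$. As $N\eta\gg N^{1/5}$, this implies both bounds in \eqref{eq:goal}.

\medskip\noindent\textbf{Step 5: The unmatched waves $U_3$.}
For $\alpha\in\A_2$ we have $c\asymp\sqrt N$ and $Q'<b\le Q'+O(H/K)$. These fractions are $1/N$-spaced, so $|\A_2|\ll N\eta$. By \eqref{eq:Pi}, $W_\alpha(x)$ is a polynomial in $x/N$ and $\log(x/N)$ with coefficients $O(\Omega/N)$. Writing $\Pi_\alpha$ as a Laplace transform,
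\[
\I[\Pi_\alpha]=e(-n\alpha)\int_0^\infty W_\alpha(x)e^{-(x-n)/N}\,\widehat\chi_\alpha(x-n)\,dx,\qquad\widehat\chi_\alpha(y)=\int\chi(\theta)e(y(\theta-\alpha))\,d\theta.
\]
Here $\widehat\chi_\alpha(y)\ll_A\eta(1+\eta|y|)^{-A}$ and $\int_{\mathbb R}\widehat\chi_\alpha=\chi(\alpha)$. By the mean value theorem, the integral over $x$ is $\chi(\alpha)W_\alpha(n)+O(\Omega/(N^2\eta))$. Therefore
\begin{equation}\label{eq:U3}
\I[U_3]=\sum_{\alpha\in\A_2}e(-n\alpha)\chi(\alpha)W_\alpha(n)+O(\Omega/N).
\end{equation}
The error is acceptable, as in Step 4. Applying (T4) to each monomial in $n/N$ and $\log(n/N)$ bounds the sum of squares of the main term by $O(N\cdot N\eta\cdot(\Omega/N)^2)$. This is the first bound in \eqref{eq:goal}.

For the second bound, sort $\A_2$ by the class of $\alpha^*$ modulo $1$. There are $O(H/K)$ possible denominators $b$, and hence $O(H^2/K)$ classes. Within one class, write $\alpha=\alpha(x)$ with $\alpha(x)^*=\xi+x$ and $x\in\mathbb Z$. Since $b$ is fixed, the conditions defining $\A_2$ confine $x$ to an interval of length $O(\eta/\Theta^2)=O(1/(K\Theta))$. On this interval $|n\alpha''(x)|\asymp N\Theta^3=H^2\Theta$. So (T3) gives, on every subinterval,
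\[
\sum_xe(-n\alpha(x))\ll\Theta^{-1/2}\Big(\frac HK+\frac1H\Big)+1\ll\Theta^{-1/2}\frac HK.
\]

The coefficients of $\Pi^g_{\alpha^*}$ are constant on a class. Keep them and $b$ fixed, and set $c^2=b^2/(c_0^2(\alpha-\alpha_0)^2)$. The construction of \eqref{eq:Sigma} and \eqref{eq:Pi} then makes sense for all complex $\alpha$ with $|\alpha-\theta_1|\le\Theta/400$. It is holomorphic in $\alpha$ and obeys the same bounds, with $|c^2|\asymp N$. So, on the class, $W_\alpha(n)$ is the restriction of a holomorphic function of size $O(\Omega/N)$ on that disc. It follows that $\chi(\alpha)W_\alpha(n)$ has supremum and total variation $O(\Omega/N)$ along the class. By partial summation, the sum in \eqref{eq:U3} is
\[
\ll\frac{H^2}K\cdot\frac\Omega N\cdot\Theta^{-1/2}\frac HK=\Omega\,(\Theta/N)^{1/2}\frac{H^2}{K^2}\ll\Omega\,(\Theta/N)^{1/2}H^{2/3}.
\]
This completes the proof of \eqref{eq:goal}.

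\medskip\noindent\textbf{Step 6: Summation.}
Only dyadic values $H\gg1$ remain, and
\[
\Omega\,(\Theta/N)^{1/2}=\E H^{1/2-p+\epsilon}.
\]
Add up the $O(K)=O(H^{2/3})$ weights belonging to one $H$. By \eqref{eq:goal} and the triangle inequality, they contribute $O(\E H^{5/6-p+\epsilon})$ in root mean square and $O(\E H^{11/6-p+\epsilon})$ pointwise. The sums over $H$ converge for $p\ge1$ and $p\ge2$ respectively, which proves i) and ii).

In iii), $E_g(m;0)$ is the $m$th coefficient of $g$, which is $O(m^{j-1+\epsilon/2})$. By \eqref{eq:window}, the weights belonging to $H$ contribute
\[
\ll K\cdot\Phi\,(\Theta/N)^{1/2}\cdot\frac{H^2}K\,H^{2j-2+\epsilon}=\E H^{1/2+j-p+\epsilon}.
\]
This is summable when $p>j$.
\end{proof}

\subsection{Lower bounds}

In this subsection $\mu$ is as in Theorem~\ref{thm:main}. The first lemma rests on the fact that the counts oscillate at frequency $1/\sqrt n$, while no fraction with denominator at most $\sqrt N$ lies strictly between $0$ and $1/\sqrt N$.

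\begin{lemma}\label{lem:lower}
Let $M(n)=\sum_\alpha e(-n\alpha)V_\alpha(n)$, where $\alpha\in[0,1)$ has denominator at most $\sqrt N$, and the $V_\alpha$ are polynomials in $n$ and $\log n$ of bounded degree with coefficients $N^{O(1)}$. Then for large $N$,
\[
\sum_{N\le n\le2N}\big||\Av_n(\mu)|-M(n)\big|^2\gg N^{w-1/2}L^{2s-2}.
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:product} at $\alpha=0$ with the lower sign, so that $z=-2\pi i\tau$ and $\tau^*=-1/\tau$. This gives
\[
F_\mu(\tau)=\sum_{m\ge0}C_m(\tau)e(-m/\tau),
\]
where the $C_m$ are holomorphic and of size $((m+1)N)^{O(1)}$ on the disc $|\tau\sqrt N-0.825|\le0.1$. On this disc $\psi_1^-=\frac12L+O(1)$, and $\psi_m^-\ll1$ for $m\ge2$.

We compute $z^wC_1$ from Corollary~\ref{cor:terms}. Terms with $j=0$ contribute nothing. Long runs after the first have level at most $w-1$ and contribute $O(N^{-1/2}L^B)$. In the first long run, a monomial other than $G_1^s$ has at most $s-1$ factors and contributes $O(L^{s-2})$. The coefficient of $G_1^s$ has a pole of multiplicity exactly $w-s$ at $q=1$. Hence, uniformly on the disc,
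\[
z^wC_1(\tau)=(C+o(1))L^{s-1}\qquad\text{for a constant }C\ne0.
\]

Let $T=F_\mu-\sum_{n\ge1}M(n)q^n=\sum_{n\ge0}E(n)q^n$. By \eqref{eq:lipschitz}, the subtracted series continues holomorphically to the disc and is $N^{O(1)}$ there, so it can be absorbed into $C_0$. Fix a smooth $\chi\ge0$, not identically zero, supported in $[0.8,0.85]$. With $\tau=\theta+i/(2\pi N)$, put
\[
\mathcal J=\int\chi(\theta\sqrt N)\,T(\tau)\,z^we(1/\tau)\,d\theta.
\]
The term with index $m\ne1$ has phase $(1-m)/\theta$, whose derivative has size $\asymp|m-1|N$. Its amplitude contains the factor $\exp((1-m)/(N\theta\tau))$ and varies on the scale $N^{-1/2}$. By (T1) these terms are negligible in total. The term $m=1$ therefore gives $|\mathcal J|\gg N^{-1/2}L^{s-1}$.

On the other hand $\mathcal J=\sum_nE(n)y_n$, where
\[
y_n=e^{-n/N}\int\chi(\theta\sqrt N)z^we(1/\tau)e(n\theta)\,d\theta.
\]
The phase $n\theta+1/\theta$ has derivative $n-\theta^{-2}$, and $1.3N<\theta^{-2}<1.6N$ on the support. So by (T1) the terms with $n\notin[N,2N]$ are negligible in total. Bessel's inequality gives $\sum|y_n|^2\ll N^{-w-1/2}$, and the lemma follows by Cauchy--Schwarz.
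\end{proof}

\begin{lemma}\label{lem:lower2}
No log-quasipolynomial $M$ satisfies $|\Av_n(\mu)|-M(n)\ll n^{r-1}$ in root mean square.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:terms}, all monomials in $F_\mu$ have weight at most $r$. The coefficient $R$ of $G_1^r$ is nonzero, because the runs of length $r+1$ contribute poles of different multiplicities at $q=1$. Choose $\alpha$ with $R(e(\alpha))\ne0$ and with denominator larger than both $k$ and the period of $M$. Let $q=e(\alpha)e^{-z}$ with $z\to0^+$. Then $\sum M(n)q^n$ stays bounded by \eqref{eq:periodize}, while $|F_\mu|\asymp z^{-r}\log^r(1/z)$ by Lemma~\ref{lem:transform}. An error $O(n^{r-1})$ in root mean square would make the difference of these two series $O(z^{-r})$.
\end{proof}

\subsection{Proofs of the main results}

By Corollary~\ref{cor:terms}, the terms of $F_\mu$ with $j\ge1$ are of two kinds. Those from the first long run have type $(j,w-j)$ with $j\le s$. Those from later runs have type $(j,w-1-j)$ with $j\le r$. An exceptional pattern has only one long run, so by \eqref{eq:wr} we have $p\ge1$ for every such term.

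\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound in i) follows from Theorem~\ref{thm:sharp} i). Lemma~\ref{lem:lower} gives iii). It also gives the lower bound in i), since the coefficients of the waves are $N^{O(1)}$ by \eqref{eq:wavesize}.

If $\mu$ is not exceptional, the terms of the first kind have $p\ge2$ by \eqref{eq:wr}. Theorem~\ref{thm:sharp} ii) bounds their contribution by $O(N^{w/2-3/4}L^{s-1})$. By \eqref{eq:first}, the terms of the second kind contribute $O(N^{w/2-1}L^B)$. If $\mu$ is exceptional, the stated bound is \eqref{eq:first}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
If $w>2r$, then Theorem~\ref{thm:sharp} iii) applies to the terms of the first kind. By \eqref{eq:firstfinite}, the other terms contribute $O(n^{w/2-1}\log^Bn)$. If $w<2r$, then $(w-1)/2\le r-1$, and \eqref{eq:firstfinite} suffices for all terms.

If $w=2r$, regard each term as having type $(j,p)$ with $p=w-j\ge j$. By (T4) and \eqref{eq:wavesize}, the waves with $k<c\le\sqrt N$ together have mean square on $[N,2N]$ of size
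\[
\ll N^{2j-2}L^B\sum_{c\le\sqrt N}c^{2p-2j}\ll N^{w-3/2}L^B.
\]
Together with Theorem~\ref{thm:main} i), this gives the third bound. The last assertion follows from Lemmas~\ref{lem:lower} and~\ref{lem:lower2}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Either $\mu$ is super-strict or $r<w\le k$. Since $k\ge3$, \eqref{eq:firstfinite} gives $E_\mu(n;k)\ll n^{k-2}\log^Bn$. So it is enough to find the terms $z^{-k}\log^lz$ in the principal parts at points of $\Z$. Only the first run has level $k$. Its value $a=\lambda_1$ is positive because $\mu$ is not a staircase, and so $1\in D_a$. The factor $1-q$ vanishes only at $q=1$, so these terms occur only at $\alpha=0$.

Put $q=e^{-z}$ and $y=zv$ in \eqref{eq:GF}. By \eqref{eq:power} and Lemma~\ref{lem:transform}, we have $zp_1=\gamma-\log z+O(z)$, and $z^\nu p_\nu=\zeta(\nu)+O(z|\log z|)$ for $\nu\ge2$. Moreover
\[
\exp\Big(\gamma v+\sum_{\nu\ge2}(-1)^{\nu-1}\zeta(\nu)\frac{v^\nu}\nu\Big)=\frac1{\Gamma(1+v)},\qquad1-q^d+yq^d=z(d+v)+O(z^2).
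\]
As $D_a$ has $k-\ell$ elements, the first run contributes
\[
[v^\ell]\ \frac{z^{-k-v}}{\Gamma(1+v)\prod_{d\in D_a}(v+d)}+O(z^{1-k}|\log z|^B).
\]
The multiset $D_a$ consists of the numbers $k+2-\mu_i-i$ for $\ell+2\le i\le k+1$, with the indices $i>t$ supplying $a,a-1,\dots,1$. Finally, $z^{-k-v}$ is the Laplace transform of $x^{k-1+v}/\Gamma(k+v)$.
\end{proof}

\begin{example}
For $\mu=(4,3)$ we have $k=w=3$ and $r=s=1$, and
\[
F_\mu=\frac1{(1-q)(1-q^2)}\Big(G_1+1-\frac q{1-q}-\frac{q^2}{1-q^2}\Big).
\]
Expanding at $q=\pm1$ and applying Theorem~\ref{thm:finite} gives
\[
|\Av_n(\mu)|=\frac{n^2}4(\log n+2\gamma-3)+\frac{3n}4(\log n+2\gamma-1)+\frac{(-1)^nn}8\Big(\log\frac n4+2\gamma-2\Big)+O(n^{3/4}),
\]
and the error is not $o(n^{3/4})$. The table in the 2019 arXiv version of \cite{BM} has the error $O(n^{3/2})$ for this pattern; the constant $9/8$ printed there should be $3/4$.
\end{example}

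\section*{Table of small patterns}

The fifth column gives the sharp order in Theorem~\ref{thm:main}. The last gives the best exponent $\max(r-1,w/2-3/4)$ for a log-quasipolynomial. A dagger marks an entry proved only in root mean square.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$\mu$&$w$&$r$&$s$&$E_\mu(n;\sqrt N)$&exponent\\
\hline
$(3,2)$, $(4,2,1)$, $(5,2,1)$&2&1&1&$n^{1/4}$ $\dagger$&$1/4$ $\dagger$\\
$(4,3)$, $(4,3,1)$, $(5,3,2)$&3&1&1&$n^{3/4}$&$3/4$\\
$(4,3,2)$, $(5,3,2,1)$&3&2&2&$n^{3/4}\log n$ $\dagger$&$1$\\
$(5,4)$, $(5,4,1)$, $(5,4,2)$, $(5,4,2,1)$&4&1&1&$n^{5/4}$&$5/4$\\
$(5,4,3)$, $(5,4,3,1)$&4&2&2&$n^{5/4}\log n$&$5/4$ $\dagger$\\
$(5,4,3,2)$&4&3&3&$n^{5/4}\log^2n$ $\dagger$&$2$\\
$(6,5,4)$&5&2&2&$n^{7/4}\log n$&$7/4$\\
$(6,5,4,3)$&5&3&3&$n^{7/4}\log^2n$&$2$\\
\hline
\end{tabular}
\end{center}

\end{document}
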